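# Approximate Nash equilibria on trees: a single-exponential scheme and hardness at constant error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortiz and Irfan compute an ε-Nash equilibrium of a tree polymatrix game with n players, m actions and maximum degree k in time $n(mk/\varepsilon)^{O(m)}$. We remove both k and m from the base of the exponential: our deterministic algorithm takes time $(1/\varepsilon)^{O(m)}$ times a fixed polynomial. This turns their quasi-PTAS for logarithmically many actions into a PTAS. We also prove that, for unrestricted m, the problem is PPAD-hard for a constant ε on trees of depth two. Unless PPAD has quasi-polynomial algorithms, this answers a question of Barman, Ligett and Piliouras in the negative. Finally, we improve the known running times for degree-normalized games and for bounded treewidth.

## 1. Setting and results

In a polymatrix game, the n players are the vertices of a graph. Each has at most m ≥ 2 actions; for the algorithms we duplicate actions so that each has exactly m. Each edge ij carries rational matrices $A_{ij}$ and $A_{ji}$. Under a mixed profile x, the actions of player i have payoff vector
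$$u_i(x)=\sum_{j\sim i}A_{ij}x_j .$$
We make the standard assumption that the game is **normalized**: each player's total payoff lies in [0,1] at every pure profile. Let L be the bit length of the input. Without loss of generality, 1/ε is an integer and at least 2.

A mixed strategy y is **ε-supported** by a vector u if $u_a\ge\max_b u_b-\varepsilon$ whenever $y_a>0$. A profile x is an **ε-well-supported equilibrium** (ε-WSNE) if every $x_i$ is ε-supported by $u_i(x)$. Every ε-WSNE is an ε-Nash equilibrium, meaning that no player gains more than ε by deviating.

A game is **edge-normalized** if the entries of $A_{ij}$ lie in $[0,\omega_{ij}]$, where $\sum_j\omega_{ij}\le1$ for every i. This is a stronger condition. Degree normalization is the case $\omega_{ij}=1/\deg(i)$.

### Best previous results

- **Trees.** Ortiz and Irfan [OI] obtain time $n(mk/\varepsilon)^{O(m)}$. This is an FPTAS for constant m, and quasi-polynomial for m = Θ(log n).
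- **Degree-normalized trees.** Barman, Ligett and Piliouras [BLP] obtain expected time $m^{O(\log m\cdot\log(mn/\varepsilon)/\varepsilon^4)}$, also under a mild relaxation of the entrywise bound. They ask whether quasi-polynomial time is possible without an entrywise assumption.
- **Treewidth w.** Deligkas, Fearnley and Savani [DFS1] obtain time $m^{O(w\log(mn/\varepsilon)/\varepsilon^2)}(n/\varepsilon)^{O(mw)}$. The bounded-width algorithm of [OI] likewise has the degree in the base of the exponential.
- **Hardness.** Exact equilibria are PPAD-hard on trees with 20 actions [DFS2]. For constant ε, the only lower bound I know for trees is Rubinstein's conditional $m^{\log^{1-o(1)}m}$ bound for a single edge [Rub].

### New results

**Theorem 1.** An ε-WSNE of a normalized tree polymatrix game can be computed deterministically in time $(1/\varepsilon)^{O(m)}\,\mathrm{poly}(L)$.

The polynomial has absolute degree, so the problem is fixed-parameter tractable in m and 1/ε. For m = O(log n) the time is $n^{O(\log(1/\varepsilon))}\mathrm{poly}(L)$, which is a PTAS. None of the bounds above is polynomial in this range.

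**Theorem 2.** Computing a $10^{-10}$-Nash equilibrium of a normalized tree polymatrix game is PPAD-hard. This holds even if the tree has depth two and every player except the root has at most seven actions. The reduction maps an End-of-Line instance of size N to a game with n, m = O(N).

Theorem 2 has three consequences.

- The algorithm asked for in [BLP] would solve all of PPAD in quasi-polynomial time.
- For 0 < c < 1, replacing the exponent O(m) in Theorem 1 by $O(m^{1-c})$ would solve End-of-Line in time $2^{O(N^{1-c})}$.
- For c > 0, a PTAS for $m\le(\log n)^{1+c}$ would solve End-of-Line in time $2^{O(N^{1/(1+c)})}$. To see this, pad the game with dummy leaves.

Thus Theorem 1 is essentially optimal at constant ε if End-of-Line requires time $2^{N^{1-o(1)}}$, as the "ETH for PPAD" conjecture implies (see [Rub]). None of our theorems assumes that conjecture.

**Theorem 3.** An ε-WSNE of an edge-normalized tree polymatrix game can be computed deterministically in time $m^{O(\log m/\varepsilon^2)}\,\mathrm{poly}(L)$.

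For degree-normalized games, this removes log n from the exponent of [BLP], improves $\varepsilon^{-4}$ to $\varepsilon^{-2}$, and removes the randomness. Up to the polynomial factor, it matches the Lipton–Markakis–Mehta bound for a single edge [LMM].

**Theorem 4.** Given a tree decomposition of width w ≥ 1, an ε-WSNE of a normalized polymatrix game can be computed deterministically in time $(mw/\varepsilon)^{O(mw)}\,\mathrm{poly}(L)$.

All results concern polymatrix games. We do not treat the normal-form and hypermatrix variants also considered in [OI].

## 2. Preliminaries

Let $r_{ij}(a)$ be the maximum minus the minimum of row a of $A_{ij}$. The neighbours of i can attain these extremes simultaneously, so normalization gives
$$\sum_j r_{ij}(a)\le1\qquad\text{for all } i,a.\tag{1}$$
We use two facts repeatedly.

- By (1), moving every strategy by at most γ in total variation moves every $u_i$ by at most γ in $\ell_\infty$.
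- If y is β-supported by u and $\|u-u'\|_\infty\le\gamma$, then y is (β+2γ)-supported by u′.

Let $U_K$ be the set of mixed strategies whose probabilities are multiples of 1/K. Take K = 4m/ε and an exact equilibrium. Round each probability up or down to a multiple of 1/K, preserving the sums. Supports do not grow, and each strategy moves by at most ε/4. Hence
$$U_{4m/\varepsilon}^{\,n}\text{ contains an }(\varepsilon/2)\text{-WSNE},\qquad |U_{4m/\varepsilon}|\le\binom{K+m}{m}=(1/\varepsilon)^{O(m)}.\tag{2}$$

We use the tree dynamic program of Kearns, Littman and Singh [KLS] in the following form. Root the tree and fix a finite set U of strategies. A **local instance** consists of:

- a player i and a strategy y ∈ U for i;
- a strategy $y_0\in U$ for its parent π, omitted at the root;
- a nonempty set $X_j\subseteq U$ for each child j.

A selection $(y_j)\in\prod_jX_j$ is **β-good** if y is β-supported by $A_{i\pi}y_0+\sum_jA_{ij}y_j$. A **local solver** either returns an ε-good selection or fails. It must not fail if an (ε/2)-good selection exists.

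**Lemma 5.** If $U^n$ contains an (ε/2)-WSNE, then an ε-WSNE can be found with at most $n|U|^2$ calls to a local solver.

*Proof.* Work upward from the leaves. For player i and each pair $(y,y_0)$, let $X_j$ be the set of y′ such that (y′,y) was accepted at child j. Accept $(y,y_0)$ if all $X_j$ are nonempty and the solver returns a selection, and store that selection.

If $\hat x\in U^n$ is an (ε/2)-WSNE, induction shows that $(\hat x_i,\hat x_\pi)$ is accepted at every i. So the root accepts some strategy. Following the stored selections downward from it gives an ε-WSNE. ∎

## 3. Proof of Theorem 1

The main step is to approximate a Minkowski sum at a cost per dimension that depends only on the accuracy.

**Lemma 6.** Let $S_1,\dots,S_d\subset\mathbb Q_{\ge0}^m$ be finite nonempty sets with $S_1+\dots+S_d\subseteq[0,1]^m$. Let 1/η ≥ 2 be an integer. In deterministic time $(1/\eta)^{O(m)}$ times a polynomial in the input length, one can list $(1/\eta)^{O(m)}$ selections from $\prod_jS_j$ such that the sum of every selection is within η, in $\ell_\infty$, of the sum of a listed one.

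Rounding after each addition needs $(d/\eta)^{O(m)}$ states, and balanced merging needs $(\log d/\eta)^{O(m)}$. We instead round randomly on a coarse grid, and refine only the few coordinates whose error becomes large.

The errors are too expensive to store in the state. We therefore let two opposing players request refinements. One player's requests give completeness and the other's give soundness.

*Proof.* Put θ = η/8 and δ = θ²/4. For each target $t\in(\theta\mathbb Z\cap[0,1])^m$ we define a finite zero-sum game of perfect information with chance moves.

**The auxiliary game.** The state contains a counter $z\in[0,2]^m$ and vectors $\rho^+,\rho^-\in\mathbb Z_{\ge0}^m$. These satisfy the budgets $\|\rho^+\|_1\le m$ and $\|\rho^-\|_1\le m$. Coordinate $z_a$ is always a multiple of
$$g_a=\delta\,4^{-\rho^+_a-\rho^-_a}.$$
Initially all three vectors are zero. Round j = 1,…,d has three steps.

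1. Max chooses $v\in S_j$.
2. Independently for each a, chance rounds $z_a+v_a$ up or down to a multiple of $g_a$, preserving its mean. The result is the new $z_a$. If some $z_a>2$, Max loses immediately.
3. Max may increase entries of $\rho^+$, and then Min may increase entries of $\rho^-$, within their budgets.

After round d, Max wins if and only if $\|z-t\|_\infty\le4\theta$. Let V be Max's optimal winning probability from a position.

**Computing V.** There are at most $\binom{2m}{m}^2\le16^m$ pairs $(\rho^+,\rho^-)$. For each pair, the number of counters is at most
$$\prod_a(2/g_a+1)\le(3/\delta)^m\,16^m.$$
A position has at most $\max(|S_j|,4^m)$ successors.

Let Q be the product of the input denominators. Since $1/g_a$ is an integer, each one-coordinate rounding probability is a multiple of 1/Q. All values of V are therefore multiples of $Q^{-md}$. So backward induction computes V exactly within the stated time.

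**The guard rule.** Either player can use the following history-dependent rule for its own vector ρ. Let $e_a$ be the signed rounding error accumulated in coordinate a since that player last increased $\rho_a$, or since the start. In step 3, for every a with
$$|e_a|\ge\theta2^{-\rho_a},$$
increase $\rho_a$ by one, which resets $e_a$ to zero. If these increases would exceed the budget, the guard is **exhausted**.

Let s be the exact sum of the chosen vectors, updated in step 2. It always lies in $[0,1]^m$. During the period in which $\rho_a=q$, the accumulated error in coordinate a has absolute value at most $\theta2^{-q}+\delta4^{-q}$. Summing over q shows that, until exhaustion,
$$\|z-s\|_\infty\le2\theta+\tfrac43\delta\le3\theta.\tag{3}$$

Define the nonnegative potential
$$\Psi=\sum_{a=1}^m\left(\rho_a+\frac{4^{\rho_a}e_a^2}{\theta^2}+\frac{1-s_a}{4}\right).$$
It starts at m/4 and has three properties, whatever the opponent does.

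- *Chance does not increase Ψ in expectation.* Let $f\le v_a$ be the remainder of $v_a$ modulo $g_a$. Since $z_a$ is on the grid, the rounding error has mean zero and variance $f(g_a-f)\le\delta4^{-\rho_a}v_a$. So the second term grows by at most $v_a/4$ in expectation, while the third falls by $v_a/4$.
- *No other move increases Ψ.* A refinement by the guard adds 1 to $\rho_a$ and erases a second term that is at least 1. The remaining moves leave Ψ unchanged.
- *Exhaustion implies Ψ > m.* Each coordinate that needs refinement contributes at least $\rho_a+1$.

**Completeness.** Suppose some selection has sum within θ of t. Let Max play that selection and use the guard rule. Stop the process if the guard is exhausted. Against any strategy of Min, the expected final value of Ψ is at most m/4. By Markov's inequality, exhaustion has probability at most 1/4.

Without exhaustion, (3) shows that z stays below 2 and ends within 4θ of t. Hence the initial value of V is at least 3/4.

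**Extracting a selection.** Suppose the initial value of V is at least 3/4. We construct one play deterministically. Max plays optimally and Min uses the guard rule. With Ψ now denoting Min's potential, we maintain
$$V-\Psi/m\ge1/2.\tag{4}$$

This holds initially, and Max's moves preserve it. At a chance move, V is preserved in expectation and Ψ does not increase in expectation. So one of the at most $2^m$ outcomes preserves (4), and we choose it. This is the method of pessimistic estimators [Rag].

Inequality (4) gives Ψ ≤ m/2, so Min's guard is never exhausted. Min's move cannot decrease V or increase Ψ, so it also preserves (4).

At the end, (4) forces V = 1, so Max has won. By (3), the chosen vectors have sum within 7θ of t.

**The list.** Include the extracted selection for each target whose initial value is at least 3/4. Every selection has sum within θ of some target. That target contributes a listed selection, and the two sums differ by at most 8θ = η. ∎

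*Proof of Theorem 1.* Use $U=U_{4m/\varepsilon}$. Given a local instance, let $c_j$ be the vector of row minima of $A_{ij}$, and set
$$S_j=\{A_{ij}y'-c_j:\ y'\in X_j\}.$$
By (1), Lemma 6 applies. Run it with η = ε/4, and return an ε-good listed selection if there is one.

If an (ε/2)-good selection exists, some listed selection gives a payoff vector within ε/4 of it, and is therefore ε-good. So this is a local solver. Now apply (2) and Lemma 5. ∎

## 4. Proof of Theorem 2

An End-of-Line instance consists of circuits $S,P:\{0,1\}^\ell\to\{0,1\}^\ell$ with P(0) = 0 ≠ S(0). A solution is an x with P(S(x)) ≠ x, or an x ≠ 0 with S(P(x)) ≠ x. Its size N is ℓ plus the number of gates, which have fan-in at most two.

We may assume P(S(0)) = 0, since otherwise 0 is a solution. Draw an arc u→v when u ≠ v, S(u) = v and P(v) = u. Then 0 is a source, and every other vertex of total degree one is a solution.

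### 4.1 An unmatched-vertex problem

Consider the grid graph on $\{0,1,2\}^D$. An edge has **type (i,+)** if it changes coordinate i between 0 and 1. It has **type (i,−)** if it changes coordinate i between 1 and 2.

A circuit **describes** a matching M of this grid if it has one output per type, and on input x that output is 1 exactly when M has an edge of that type at x. Coordinate $x_i$ is encoded by the two bits $[x_i\ge1]$ and $[x_i\ge2]$.

The next lemma uses a hypercube embedding in the style of [HPV, Rub]. A related mutilated-chessboard problem appears in [HG].

**Lemma 7.** From an End-of-Line instance one can construct in polynomial time a circuit of size O(N) describing a matching of $\{0,1,2\}^{2\ell+2}$, such that every unmatched vertex yields a solution.

*Proof.* Replace each arc u→v by the following path in $\{0,1\}^{2\ell+1}$:
$$(u,u,0)\rightsquigarrow(u,v,0)\to(u,v,1)\rightsquigarrow(v,v,1)\to(v,v,0).$$
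Each ⇝ flips the differing bits from left to right.

An interior vertex of such a path determines its arc: through the first block if the last bit is 0, and through the second block otherwise. No vertex (u,u,0) is interior. So the paths form a digraph Γ with in-degrees and out-degrees at most one. Its degree-one vertices are exactly the (u,u,0) for which u has degree one.

Neighbours in Γ are computable with O(N) gates. A constant number of evaluations of S and P find the relevant arcs. Prefix and suffix scans of size O(ℓ) then test whether a block is a prefix of v followed by the remaining suffix of u, and locate the next and previous bits to flip.

Write grid vertices as (c,q) with c ∈ {0,1,2} and $q\in\{0,1,2\}^{2\ell+1}$. Match them as follows.

1. For q ≠ 0, match (0,q) to (0,q′), where q′ switches the first nonzero coordinate of q between 1 and 2.
2. Match (0,0) to (1,0).
3. If q is not Boolean, or is isolated in Γ, match (1,q) to (2,q).
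4. For each arc q→q′ of Γ, match (c,q) to (c,q′). Here c = 2 if q has even Hamming weight, and c = 1 otherwise.

At each vertex of Γ, the incoming and outgoing arcs use different layers c. The arc leaving 0 uses layer 2. So these rules define a matching, and a circuit of size O(N) describes it. If (c,q) is unmatched, then q is a nonzero vertex of degree one in Γ. ∎

Fix this circuit, and let D = 2ℓ+2. We may assume that every output is a gate and that every gate has two inputs, with an arbitrary truth table.

### 4.2 The game

The root is called the **hub**. Its neighbours are **blockers** and **cells**. Blockers are leaves. Each cell has one further neighbour, a leaf called its **helper**.

We give expected payoffs as affine functions of the neighbours' mixed strategies. Such functions define polymatrix payoffs, with constants absorbed into an incident edge. We normalize at the end.

**Hub and blockers.** The hub has an idle action paying 0. Its other actions form four ordered lists, specified below. For such an action a, let f(a) be five times its probability. Let F(a) be the sum of f over the list of a, up to and including a.

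Each such action has its own blocker, with actions 0 and 1. These pay 0 and F(a)−1, respectively. Let $b_a$ be the probability that the blocker plays 1. The hub's payoff for a is
$$g(a)-2b_a,$$
where the **gain** g(a) ∈ [−5/2, 3/2] is specified below.

**Cells and helpers.** A cell c has actions 0,…,6. Let $\mu_c$ be its mean action, and $Y_c^q$ the probability that its action is at least q.

Its helper has actions 0 and 1, paying 0 and $\mu_c-3$. Let $h_c$ be the probability that the helper plays 1. The cell's action q pays
$$(q-3)\sigma_c-\tfrac12(q-3)^2,\qquad \sigma_c=20t_c+15(2h_c-1).$$
The **push** $t_c$ is a signed sum of values f(a), specified below.

**Three copies of the circuit.** There is one *digit cell* i for each coordinate i = 1,…,D. For each κ ∈ {1,2,3}, there is also a *gate cell* for each gate of the circuit.

In copy κ, the two input wires for coordinate i carry the values $Y_i^{\kappa}$ and $Y_i^{\kappa+3}$. The output wire of a gate cell c carries $Y_c^6$.

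List κ treats the gates of copy κ in topological order. Consider a gate cell c with truth table φ and input wire values $W_1,W_2$. The list has one action (c,β) for each $\beta\in\{0,1\}^2$, with gain
$$g(c,\beta)=\Pr[c\text{ does not play }6\varphi(\beta)]-|W_1-\beta_1|-|W_2-\beta_2|-\tfrac12 .$$
This is affine, because each absolute value equals W or 1−W. The push on c is
$$t_c=\sum_\beta(2\varphi(\beta)-1)\,f(c,\beta).$$

**Feedback.** The fourth list has one action for each type (i,±), in any order. Its gain is the sum of that type's three output wires, minus 3/2. The push on digit cell i is
$$t_i=f(i,+)-f(i,-).$$

The tree has depth two, there are O(N) players, and the hub has O(N) actions. Since $|t_c|\le5$, we have $|\sigma_c|\le115$, and all total payoffs lie in [−350,350].

### 4.3 Analysis

Fix a δ-WSNE of this unnormalized game, with δ = 1/20. An action is *played* if it has positive probability.

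**Lemma 8 (hub).**

- (a) The sum of f over each list is at most 1+δ.
- (b) If g(a) < −δ, then f(a) = 0.
- (c) If g(a) > δ, then F(a) ≥ 1−δ.

*Proof.* If (a) fails, the last played action a of that list has F(a) > 1+δ. Its blocker then plays 1 with certainty, so a pays at most −1/2. This is impossible because idle pays 0. Comparison with idle also proves (b).

By (a), idle has probability at least 1−4(1+δ)/5 > 0. So every hub action pays at most δ. If g(a) > δ, then $b_a>0$, which requires F(a)−1 ≥ −δ. ∎

**Lemma 9 (cells).** Every cell satisfies the following.

- (a) Its support is one action or two consecutive actions.
- (b) If t ≥ 1−δ, then μ = 6. If t ≤ −(1−δ), then μ = 0.
- (c) If 0 < μ < 3−δ, then t > 0.6. If 3+δ < μ < 6, then t < −0.6.

*Proof.* Suppose q and q′ ≥ q+2 are both played. The payoff of q+1 exceeds the linear interpolation of their payoffs by (q′−q−1)/2 ≥ 1/2. It therefore exceeds one of their payoffs by more than δ, a contradiction. This proves (a).

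The payoff of q minus that of q−1 is σ−q+7/2. If t ≥ 1−δ, then σ ≥ 4. All these differences are then at least 3/2, so μ = 6.

If 0 < μ < 3−δ, the helper plays 0 with certainty, so σ = 20t−15. Some q ≥ 1 is played, so σ+5/2 ≥ −δ. Hence t ≥ 12.45/20 > 0.6.

The other halves of (b) and (c) are symmetric. ∎

Call a wire **clean** if its value is within δ of 0 or 1.

**Lemma 10 (evaluation).** If all input wires of a copy are clean, then each of its gate wires equals exactly the Boolean value of that gate on the rounded inputs.

*Proof.* We show by induction in topological order that each gate wire is correct and that none of the gate's four hub actions is played.

Consider gate cell c. Its input wires are clean; let β be their rounded values. Every action (c,β′) with β′ ≠ β has gain at most 1−(1−δ)−1/2 < −δ, so it is not played.

Suppose φ(β) = 1; the other case is symmetric. Then $t_c=f(c,\beta)\ge0$. By Lemma 9(c), either $\mu_c=6$ or $\mu_c\le3+\delta$.

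In the second case, Lemma 9(a) shows that c does not play 6. So g(c,β) ≥ 1/2−2δ > δ, and Lemma 8(c) gives F(c,β) ≥ 1−δ. No earlier action in the list is played, so $t_c\ge1-\delta$. Lemma 9(b) now gives $\mu_c=6$, a contradiction.

Thus $\mu_c=6$. Then g(c,β) ≤ −1/2, so (c,β) is not played either. ∎

Call a digit cell **settled** if μ ∈ {0,6} or |μ−3| ≤ δ. In the latter case it plays 3 with probability at least 1−δ, by Lemma 9(a). So all six wires of a settled digit are clean, and all three copies read the same digit from them.

An unsettled digit has |t| > 0.6. By Lemma 8(a), at most one digit is unsettled. By Lemma 9(a), at most one of its six wires is not Boolean.

Therefore two of the three copies have only clean inputs. Since $Y_i^\kappa\ge Y_i^{\kappa+3}$, their rounded inputs encode grid vertices x and x′. By Lemma 10, both copies evaluate the circuit correctly.

**Lemma 11.** We have x = x′, and this vertex is unmatched.

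*Proof.* We first show:

(∗) *There is no type for which both copies output 1.*

Suppose both output 1 on (i,+). Then both output 0 on all other types. The feedback action (i,+) has gain at least 1/2, and every other feedback action has gain at most −1/2. Lemma 8 gives $t_i\ge1-\delta$, so $\mu_i=6$ and $x_i=2$. But no edge of type (i,+) meets such a vertex. The case (i,−) is symmetric. This proves (∗).

Now suppose x ≠ x′. They differ only in the unsettled digit i. Assume $0<\mu_i<3-\delta$; the other case is symmetric. The cell's support lies in {0,1,2,3}, so $\{x_i,x_i'\}=\{0,1\}$. Thus xx′ is an edge of type (i,+).

By Lemma 9(c), $t_i>0.6$, so the feedback action (i,+) is played. Its gain is therefore at least −δ, which forces one of our two copies to output 1 on (i,+). A vertex meets at most one grid edge of each type, so xx′ belongs to the matching. Then both copies output 1, contradicting (∗).

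Hence x = x′. The two copies have equal outputs, and by (∗) all outputs are 0. ∎

**Normalization.** Rescale total payoffs by u ↦ (u+350)/700, and put $\varepsilon_1=1/14000$. By Lemmas 7 and 11, any $\varepsilon_1$-WSNE of the normalized game yields an End-of-Line solution in polynomial time.

Finally, take a $10^{-10}$-Nash equilibrium, and note that $10^{-10}<\varepsilon_1^2/8$. For each player, the actions more than $\varepsilon_1/2$ below the best payoff have total probability at most $\varepsilon_1/4$. Delete them and renormalize. Every payoff vector moves by at most $\varepsilon_1/4$, so the result is an $\varepsilon_1$-WSNE. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

If 1/ε > m, Theorem 1 already takes time $2^{O(1/\varepsilon^2)}\mathrm{poly}(L)$. So assume 1/ε ≤ m. Put
$$\alpha=\varepsilon/8,\qquad T=\lceil12\alpha^{-2}\ln(8m/\alpha)\rceil=O(\log m/\varepsilon^2).$$
We use $U=U_T$, which has at most $m^T$ elements.

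The first step is sampling, as in [LMM]. We avoid a union bound over players by recomputing an equilibrium in each subtree where the sample is inaccurate.

**Lemma 12.** Every normalized tree polymatrix game has an (ε/2)-WSNE in $U_T^n$.

*Proof.* Let $\hat x_i$ be the empirical distribution of T independent draws from a strategy $x_i$. Call it **accurate for** a neighbour j if
$$|(A_{ji}(\hat x_i-x_i))_b|\le\alpha\,r_{ji}(b)\quad\text{for all }b.$$
By Hoeffding's inequality, this fails with probability at most $2me^{-2\alpha^2T}\le\alpha/(4m)$.

Let B be the set of children for which the sample is inaccurate. By (1) and Markov's inequality, for each a the event $\sum_{j\in B}r_{ij}(a)>\alpha$ has probability at most 1/(4m). So some sample is accurate for the parent of i, if there is one, and satisfies
$$\sum_{j\in B}r_{ij}(a)\le\alpha\quad\text{for all }a.\tag{5}$$

Start from an exact equilibrium and process the players from the root downward. To process i, first replace its current strategy by such a sample. Then, for each j ∈ B, **reset** the subtree of j to an exact equilibrium of the game on that subtree, with i's new strategy held fixed.

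Fix a player i. Consider the last time its strategy was assigned by an exact equilibrium, either initially or in a reset. At that time it is a best response. Afterwards $u_i$ can change in only three ways.

- The parent is sampled. This sample is accurate for i, since otherwise i would be reset again.
- Some children are reset when i is processed.
- Each child is sampled, accurately for i.

By (1), the first and third changes total at most α in each coordinate. By (5), the second is at most α. Sampling i does not enlarge its support. So its final strategy is 4α-supported, and 4α = ε/2. ∎

**Lemma 13.** For edge-normalized games and $U=U_T$, there is a deterministic local solver running in time $m^{O(T)}\mathrm{poly}(L)$.

*Proof.* Fix a local instance. Let $\mathcal P$ be the polyhedron of vectors v such that y is (ε/2)-supported by $A_{i\pi}y_0+v$.

Call child j **heavy** if $\omega_{ij}>1/T$, and **light** otherwise. For heavy j put $T_j=\lceil\omega_{ij}T\rceil$, so that $\sum T_j\le2T$. Light children are handled by a linear program, as in [BLP].

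**The auxiliary game.** For each heavy child in turn, Max chooses $y_j\in X_j$. Chance then draws $T_j$ independent actions from $y_j$, with empirical distribution $\hat y_j$. Max wins if there are $\hat y_j\in\operatorname{conv}X_j$ for the light children such that $\sum_jA_{ij}\hat y_j$, summed over all children, is within α of $\mathcal P$ in $\ell_\infty$.

The winning condition is a linear program that depends only on the draws. A position needs to record only the draws so far and the current $y_j$. So backward induction computes the optimal winning probability V in time $m^{O(T)}\mathrm{poly}(L)$.

**The potential.** The error $\sum_jA_{ij}(\hat y_j-y_j)$ is a sum of increments ξ of two kinds:

- $A_{ij}(\mathbf 1_b-y_j)/T_j$ for each draw b of a heavy child, where $\mathbf 1_b$ is the unit vector;
- $A_{ij}(\hat y_j-y_j)$ for each light child, once $y_j$ is chosen.

The first kind has norm at most 1/T, and the second at most $\omega_{ij}\le1/T$. Hence $\sum\|\xi\|_\infty^2\le3/T$. Put λ = αT/6 and
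$$\Psi=\frac1{8m}\sum_{a=1}^m\Big(\prod_\xi(1+\lambda\xi_a)+\prod_\xi(1-\lambda\xi_a)\Big),$$
with the products over the increments so far. Then Ψ is positive, starts at 1/4, and is preserved in expectation by a mean-zero increment.

We have ln(1+x) ≥ x−x² for |x| ≤ 1/2. So an accumulated error exceeding α in some coordinate makes one product at least
$$\exp(\lambda\alpha-3\lambda^2/T)=\exp(\alpha^2T/12)\ge8m.$$
Thus Ψ < 1 implies that the accumulated error is at most α.

**Completeness.** Suppose an (ε/2)-good selection exists, and let Max play it. With probability at least 3/4 we have Ψ < 1 after the draws. Max then wins, by taking $\hat y_j=y_j$ for the light children. So the solver may fail whenever the initial value is below 3/4.

**Extraction.** Otherwise, let Max play optimally, and choose each draw so that V−Ψ stays at least 1/2. The play ends in a win with Ψ ≤ 1/2.

The linear program expresses each light $\hat y_j$ as the mean of a distribution on $X_j$. Under that distribution the corresponding increment has mean zero. So we can choose the light $y_j\in X_j$ one at a time without increasing Ψ.

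The final error is at most α. Hence $\sum_jA_{ij}y_j$ is within 2α = ε/4 of $\mathcal P$, and the selection is ε-good. ∎

Lemmas 5, 12 and 13 prove Theorem 3. ∎

## 6. Proof of Theorem 4

We use approximate dynamic programming on a balanced decomposition, in the spirit of Lampis [Lam].

A tree decomposition of width w can be converted in polynomial time into a rooted binary one of width at most 3w+2 and depth O(log n) [BH]. Add a root with an empty bag, and let H be the number of levels. Assign each game edge to one node whose bag contains both its ends. Take $U=U_{4m/\varepsilon}$.

For a node ν, let $B_\nu$ be its bag. Let $V_\nu$ and $E_\nu$ be the players and the assigned edges in its subtree. Every player in $V_\nu\setminus B_\nu$ has all its edges in $E_\nu$.

A **partial solution** at ν assigns strategies from U to $V_\nu$ so that every player in $V_\nu\setminus B_\nu$ is ε-supported. For $i\in B_\nu$, define
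$$v_\nu(i,a)=\sum_{ij\in E_\nu}\Big((A_{ij}x_j)_a-\min_bA_{ij}(a,b)\Big),\qquad R_\nu(i,a)=\sum_{ij\in E_\nu}r_{ij}(a).$$
Then $0\le v_\nu\le R_\nu\le1$. Divide $[0,R_\nu(i,a)]$ into 4H/ε equal intervals, using just one if $R_\nu(i,a)=0$. The **signature** of a partial solution records its strategies on $B_\nu$ and the interval containing each $v_\nu(i,a)$.

Work upward. At ν, try every assignment to $B_\nu$ together with every compatible choice of stored solutions at the children. Among the combinations that are partial solutions, store one per signature.

Let $\hat x$ be the (ε/2)-WSNE from (2). We claim that a node ν of height h, where leaves have height 1, stores a solution with two properties:

- it agrees with $\hat x$ on $B_\nu$;
- each $v_\nu(i,a)$ is within $h\varepsilon R_\nu(i,a)/(4H)$ of its value under $\hat x$.

For the induction, combine $\hat x$ on $B_\nu$ with the children's solutions given by the claim. A player in a child's bag but not in $B_\nu$ plays its strategy from $\hat x$, and its whole payoff vector has error at most ε/4. It is therefore ε-supported, so the combination is a partial solution.

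For $i\in B_\nu$, edges assigned to ν contribute no error. The children have disjoint edge sets, so they contribute at most $(h-1)\varepsilon R_\nu(i,a)/(4H)$ in total. Passing to the stored solution with the same signature adds at most $\varepsilon R_\nu(i,a)/(4H)$. This proves the claim.

The root therefore stores a solution, and any solution there is an ε-WSNE. Each node has at most
$$\big(|U|\,(4H/\varepsilon)^m\big)^{3w+3}=(\log n/\varepsilon)^{O(mw)}$$
signatures. Finally, $(\log n)^x\le O(n)+x^{2x}$ for x ≥ 1, as one sees by comparing x with $\sqrt{\log n}$. Taking x = mw gives the stated running time. ∎
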